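\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\newtheorem{construction}[proposition]{Construction}

\renewcommand{\phi}{\varphi}
\newcommand{\ce}{\mathcal E}
\newcommand{\ck}{\mathcal K}
\newcommand{\cs}{\mathcal S}
\newcommand{\cv}{\mathcal V}
\newcommand{\bbn}{\mathbb N}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Gph}{\mathbf{Gph}}
\newcommand{\two}{\mathbf 2}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\Dtop}{\Delta_{\mathrm r}}
\DeclareMathOperator{\colim}{colim}
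\DeclareMathOperator{\ob}{ob}

\begin{document}

\title[Presentability of generalized multicategories]{Local presentability for generalized multicategories and their nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finitary monad $T$ on a locally finitely presentable category $\ce$, Fujii and Lack proved that the $T$-simplicial objects and the $T$-categories form locally finitely presentable enriched categories, and that the nerve is a finitary right adjoint. We determine exactly which monads on $\ce$ have these properties. We also give necessary and sufficient conditions for the $T$-simplicial objects alone to form a locally finitely presentable category, in the ordinary and in the enriched sense. Over sets, the ordinary category is locally finitely presentable if and only if $T$ is finitary or is polynomial on nonempty sets, and the two enriched categories are both locally finitely presentable if and only if $T$ is finitary. The last statement fails over a certain finitary variety. The criteria are proved for every regular cardinal.
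\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Burroni \cite{Burroni} attached to each monad $T$ on a category $\ce$ a notion of $T$-category, in which the target of an arrow is an object and its source is a $T$-shaped configuration of objects. Internal categories, multicategories and virtual double categories all arise in this way; see \cite{Leinster,CS} for these and further examples.

Fujii and Lack \cite{FL} embedded the category $\Cat_T(\ce)$ of $T$-categories, by a nerve functor, in a category $s_T\ce$ of $T$-simplicial objects. They made the latter into a simplicially enriched category $\underline{s_T\ce}$ and the former into a 2-category $\underline{\Cat_T(\ce)}$. Their final results \cite[Theorems~8.7 and~8.8]{FL} assume that $\ce$ is locally finitely presentable (lfp) and $T$ is finitary. The conclusion is that both enriched categories are lfp and that the nerve is a finitary right adjoint. As they note, the same holds for any regular cardinal $\alpha$ in place of $\aleph_0$. Their sequel \cite{FL2} applies nerves to a different problem, that of exponentiability.

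There are reasons to suspect that rank is not the whole story. Carboni and Johnstone \cite{CJ} showed that Artin glueing along a familially representable functor between presheaf categories yields a presheaf category, however large the arities involved. For the free monoid monad, Haderi and \"Unl\"u \cite{HU} described $s_T\Set$ as a category of presheaves on levelled trees. Our aim is to replace the hypothesis on $T$ by conditions which are necessary as well as sufficient. The method adapts the generic factorizations of Diers and Weber (see \cite{Weber}), with initial objects in a category of elements replaced by presentable ones. We work with any regular cardinal, but describe the results here for $\aleph_0$.

After the preliminaries of Section~\ref{sec:prelim}, we introduce in Section~\ref{sec:strings} the generic strings of a monad, which play the part of levelled trees. They determine a class of morphisms $p$ of $\ce$, the arities of $T$, each with a category $\cs(p)$ of $T$-spans.

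In Section~\ref{sec:ordinary} we prove that $s_T\ce$ is lfp if and only if each $\cs(p)$ is finitely accessible (Theorem~\ref{thm:ordinary}). Section~\ref{sec:enriched} shows that $\underline{s_T\ce}$ is lfp if and only if, in addition, one specified object of each $\cs(p)$ is finitely presentable (Theorem~\ref{thm:enriched}). Neither condition involves the multiplication of $T$. The first holds for every familially representable monad, whatever its rank, and the second holds if the unit is also cartesian.

Section~\ref{sec:cat} brings in $T$-categories. Theorem~\ref{thm:main} says that the full conclusion of Fujii and Lack holds if and only if $T$ is \emph{almost finitary}. This is strictly weaker than asking $A\mapsto A\times TA$ to be finitary, which in turn is strictly weaker than asking $T$ to be so. The first distinction disappears when $\ce$ is extensive, and both disappear when $\ce$ is pointed. Example~\ref{ex:variety} shows that the clause about the nerve cannot be left out of the theorem.

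Monads on $\Set$ are treated in Section~\ref{sec:set}. There we obtain a dichotomy: $s_T\Set$ is lfp if and only if $T$ is finitary or is polynomial on nonempty sets (Theorem~\ref{thm:dichotomy}). We deduce that the two enriched categories are both lfp only if $T$ is finitary, with no assumption on the nerve (Theorem~\ref{thm:set}).

In Section~\ref{sec:vopenka} we let the cardinal vary. The category $s_T\ce$ is locally presentable if and only if $A\mapsto A\times TA$ is accessible, and the assertion that this always forces $T$ to be accessible is equivalent to Vop\v enka's principle. Appendix~\ref{app} collects three general facts about presentability.

One question is left open. For a general monad we have no criterion for $\Cat_T(\ce)$ to be lfp as an abstract category, without reference to its nerve or forgetful functor. Theorem~\ref{thm:cartesian} answers it for cartesian monads on $\Set$.

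\section{Preliminaries}\label{sec:prelim}

In this section $T=(T,\mu,\eta)$ is a monad on a locally small category $\ce$ with finite limits. We put $T'A=A\times TA$.

\subsection{$T$-simplicial objects}
We recall what we need from \cite{FL}. Let $\Dtop\subseteq\Delta$ consist of the maps preserving the top element. A \emph{$T$-simplicial object} $X$ is a functor $\Dtop^{\mathrm{op}}\to\ce$ together with an extension to a simplicial object in the Kleisli category $\ce_T$. Thus each top-preserving $\psi\colon[s]\to[r]$ gives $\psi^*\colon X_r\to X_s$, while the last faces have the form $d_r\colon X_r\to TX_{r-1}$. Morphisms are families of maps $X_r\to Y_r$ in $\ce$ commuting with all these operators. A \emph{$T$-category} is a $T$-simplicial object for which
\begin{equation}\label{eq:segal}
(d_0,d_n)\colon X_n\longrightarrow X_{n-1}\times_{TX_{n-2}}TX_{n-1}
\end{equation}
is invertible for all $n\ge2$, the pullback being that of $d_{n-1}$ and $Td_0$. By \cite[Theorem~3.7]{FL} this agrees with Burroni's definition, with composition $d_1\colon X_2\to X_1$, and the nerve is the inclusion $\Cat_T(\ce)\to s_T\ce$.

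A \emph{$T$-graph} is a morphism $(d_0,d_1)\colon X_1\to T'X_0$; these form a category $\Gph_T(\ce)$. When $(d_0,d_1)$ is monic, the $T$-graph is a $T$-category as soon as it has identities and composites with the correct sources and targets \cite[Proposition~I.2.2]{Burroni}. The functor $\ob\colon\Cat_T(\ce)\to\ce$ sending $X$ to $X_0$ has fully faithful adjoints $D\dashv\ob\dashv C$ \cite[Example~2.5]{FL}. Here $DA$ is constant at $A$, with last faces $\eta$, and $CA$ has the identity of $T'A$ as its $T$-graph.

If $\ce$ is cocomplete, then $s_T\ce$ and $\Gph_T(\ce)$ have colimits, formed degreewise, since $T$ occurs only in the codomains of operators. The enriched category $\underline{s_T\ce}$ then has copowers, with $(K\cdot X)_r=K_r\cdot X_r$ \cite[Proposition~5.6]{FL}. These preserve colimits, so $\underline{s_T\ce}$ is cocomplete. It has powers by $\Delta[1]$, and $T$-categories are closed under them \cite[Theorem~7.11 and Proposition~7.12]{FL}. If $X$ is a $T$-category, every $\underline{s_T\ce}(Y,X)$ is the nerve of a category \cite[Proposition~6.1]{FL}; this defines $\underline{\Cat_T(\ce)}$. None of these facts requires any hypothesis on $T$.

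\subsection{Presentability}
Fix an infinite regular cardinal $\alpha$. \emph{Presentable} means $\alpha$-presentable, \emph{directed} means $\alpha$-directed, and a functor has \emph{rank $\alpha$} if it preserves directed colimits. When we speak of a diagram $(A_j)$, it is directed and has colimit $A$. A morphism into $A$, $TA$ or $T'A$ \emph{lifts} if it factors through some $A_j$, $TA_j$ or $T'A_j$ respectively. \emph{Eventually} means after passing to a larger index, and we do not rename morphisms when doing so.

A \emph{presentable extension} of $B\in\ce$ is a presentable object $e\colon B\to B'$ of $B/\ce$. Thus, given $f\colon B'\to A$, each lift of $fe$ eventually extends to a lift of $f$, and two such extensions eventually agree.

We use the following facts from \cite{AR}. A cocomplete category is locally $\alpha$-presentable if it has a set of presentable objects whose hom-functors jointly reflect isomorphisms (1.20; see \cite[Appendix~A]{FL} for this formulation). If $\ce$ is locally $\alpha$-presentable, then so is $B/\ce$ (1.57), so that every $B\to X$ is a directed colimit of presentable extensions. Moreover $\ce$ is co-wellpowered (1.58), and its finite limits commute with directed colimits (1.59). A full subcategory of $\ce$ closed under limits and directed colimits is reflective and locally $\alpha$-presentable (2.48). A right adjoint between locally presentable categories is accessible (1.66).

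\section{Strings}\label{sec:strings}

From here to the end of Section~\ref{sec:cat}, $\ce$ is locally $\alpha$-presentable, except where we say otherwise, and $T$ is any monad on $\ce$.

\subsection{Chains}
An \emph{$n$-chain} $G$ consists of objects $G_0,\dots,G_n$ and morphisms $g_m\colon G_m\to TG_{m-1}$ for $1\le m\le n$. For $k\le l$ write $g_{lk}\colon G_l\to TG_k$ for the Kleisli composite, so that $g_{ll}=\eta$. The following is a Kleisli version of the simplicial replacement of \cite{BK}.

\begin{construction}
Let $B\to\Delta[n]$ be a simplicial map, and for $b\in B_r$ let $|b|\in[n]$ be the image of the last vertex of $b$. Put
\[
G\langle B\rangle_r=\sum_{b\in B_r}G_{|b|}.
\]
An operator $\psi\colon[s]\to[r]$ sends the summand $b$ to the summand $b\psi$. It does so by the identity if $\psi$ is top-preserving, and by the Kleisli map $g_{|b|,|b\psi|}$ in general. This defines a $T$-simplicial object $G\langle B\rangle$. The construction preserves colimits in $B$, and $K\cdot G\langle B\rangle\cong G\langle K\times B\rangle$. We write $x_b\colon G_{|b|}\to X_r$ for the components of a morphism $x\colon G\langle B\rangle\to X$.
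\end{construction}

\begin{proposition}\label{prop:simplex}
For $b\colon\Delta[r]\to\Delta[n]$, morphisms $G\langle\Delta[r]\rangle\to X$ correspond to families $x_m\colon G_{b(m)}\to X_m$, $0\le m\le r$, with $d_mx_m=Tx_{m-1}.g_{b(m),b(m-1)}$ for $m\ge1$.
\end{proposition}

\begin{proof}
Take $x_m$ to be the component at the inclusion $\iota_m\colon[m]\to[r]$ of an initial segment. Conversely, each simplex of $\Delta[r]$ is uniquely $\iota_m\psi$ with $\psi$ top-preserving, and its component must be $\psi^*x_m$. To check compatibility with an operator $\chi$, factor $\psi\chi$ as a top-preserving map followed by the inclusion of an initial segment. That inclusion acts by a Kleisli composite of last faces, to which the given equations apply.
\end{proof}

\begin{proposition}\label{prop:limits}
$\Cat_T(\ce)$ is closed in $s_T\ce$ under limits.
\end{proposition}

\begin{proof}
Let $G$ be an $n$-chain with $n\ge2$, and let $V\subseteq\Delta[n]$ be the union of the first and last faces. A morphism $G\langle V\rangle\to X$ consists of a family $(x_m)_{m<n}$ as above and a map $x'\colon G_n\to X_{n-1}$ with $d_{n-1}x'=Td_0.Tx_{n-1}.g_n$. Its extensions to $G\langle\Delta[n]\rangle$ are the factorizations of $(x',Tx_{n-1}.g_n)$ through \eqref{eq:segal}. Every map into the pullback in \eqref{eq:segal} arises in this way: take $G_m=X_m$, $g_m=d_m$ and $x_m=1$ for $m<n$. So the $T$-categories form an orthogonality class.
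\end{proof}

\subsection{Strings and their realizations}

\begin{definition}
For $p\colon M\to H$ in $\ce$, let $\cs(p)$ be the category of elements of the functor
\begin{equation}\label{eq:Phi}
A\longmapsto\ce(H,A)\times_{\ce(M,TA)}\ce(H,TA).
\end{equation}
Its objects are the triples $(A,\ a\colon H\to A,\ t\colon H\to TA)$ with $tp=\eta ap$. Write $u(p)$ for the object $(H+_MH,\inj_1,\eta.\inj_2)$. A morphism $u(p)\to(A,a,t)$ amounts to a map $w\colon H\to A$ with $\eta w=t$ and $wp=ap$.
\end{definition}

Connected colimits in $\cs(p)$ exist and are formed as in $\ce$.

\begin{definition}
An \emph{$n$-string} is an $n$-chain $G$ with morphisms $p_m\colon G_m\to G_{m-1}$ such that, writing $p_{n+1}$ for $0\to G_n$, we have
\begin{equation}\label{eq:string}
(G_{m-1},p_m,g_m)\in\cs(p_{m+1})\qquad(1\le m\le n).
\end{equation}
It is \emph{generic} if $G_n$ is presentable in $\ce$ and each object \eqref{eq:string} is presentable in $\cs(p_{m+1})$. The morphisms $p_1,\dots,p_{n+1}$ occurring in generic strings are the \emph{$\alpha$-arities} of $T$, or simply its arities.
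\end{definition}

In other words, the arities form the least class which contains $0\to H$ for each presentable $H$, and which contains $a$ whenever it contains $p$ and $(A,a,t)$ is presentable in $\cs(p)$.

\begin{notation}
For $X\in s_T\ce$ and $m\ge1$, let $\pi\colon X_m\to X_{m-1}$ be induced by the constant map $[m-1]\to[m]$ with value $m$. For $m=1$ this is $d_0$. We have
\begin{equation}\label{eq:pi}
d_m\pi=\eta\pi\pi\colon X_{m+1}\to TX_{m-1}.
\end{equation}
For an $n$-string $G$ and $r\ge0$, let $[G,X]_r$ be the set of families $x_m\colon G_m\to X_{m+r}$, $0\le m\le n$, with
\[
x_{m-1}p_m=\pi x_m,\qquad Tx_{m-1}.g_m=d_{m+r}x_m\qquad(1\le m\le n).
\]
\end{notation}

\begin{proposition}\label{prop:realization}
For each string $G$, the functor $[G,-]_0$ is represented by an object $|G|$, and the universal map $G_0\to|G|_0$ is invertible.
\end{proposition}

\begin{proof}
Let $p_{mk}\colon G_m\to G_k$ be the composite of the $p$'s. From \eqref{eq:string} we get $g_{lk}p_{ml}=\eta p_{mk}$ for $k\le l<m$. Hence for $1\le m\le n$ there are two morphisms
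\[
\Delta[m-1]\cdot DG_m\rightrightarrows G\langle\Delta[n]\rangle .
\]
On the summand $\phi\colon[r]\to[m-1]$, the first is $p_{m,\phi(r)}$ into the summand $\phi$. The second is the identity into the summand $\bar m$, the constant map with value $m$. Let $|G|$ be the joint coequalizer of these pairs. In degree $0$ it is the colimit of $G_n\to\dots\to G_0$, which is $G_0$.

For any simplicial set $K$, a morphism $x\colon G\langle K\times\Delta[n]\rangle\to X$ factors through $K\cdot|G|$ if and only if $x_{(\kappa,\phi)}p_{m,\phi(r)}=x_{(\kappa,\bar m)}$ whenever $\phi(r)<m$. By induction on $m-\phi(r)$, this reduces to
\begin{equation}\label{eq:descend}
x_{(\kappa,\phi)}p_m=x_{(\kappa,\bar m)}\qquad\text{whenever }\phi(r)=m-1.
\end{equation}
If \eqref{eq:descend} holds for a simplex, it holds for its images under top-preserving operators. For $K=\Delta[0]$ it therefore says just that $x_{m-1}p_m=\pi x_m$, and Proposition~\ref{prop:simplex} completes the proof.
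\end{proof}

A $1$-string is a $T$-graph, so in particular the forgetful functor $s_T\ce\to\Gph_T(\ce)$ has a left adjoint.

\subsection{Generic strings}
For a generic string $G$, a diagram $(A_j)$ and a map $f\colon G_{m-1}\to A$, presentability of \eqref{eq:string} means the following.
\begin{itemize}
\item[(E)] If $a$ and $t$ lift $fp_m$ and $Tf.g_m$, and $tp_{m+1}=\eta ap_{m+1}$, then eventually $f$ has a lift $f'$ with $f'p_m=a$ and $Tf'.g_m=t$.
\item[(U)] Two lifts $f',f''$ of $f$ with $f'p_m=f''p_m$ and $Tf'.g_m=Tf''.g_m$ eventually agree.
\end{itemize}

\begin{proposition}\label{prop:generic}
If $G$ is generic, then each $[G,-]_r$ has rank $\alpha$. In particular $|G|$ is presentable.
\end{proposition}

\begin{proof}
Let $X$ be a directed colimit and $x\in[G,X]_r$. Since $G_n$ is presentable, $x_n$ lifts. Suppose that $x_n,\dots,x_m$ have been lifted so that the equations among them hold, where $m\ge1$. If $m<n$, then \eqref{eq:pi} gives
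\begin{equation}\label{eq:next}
d_{m+r}x_mp_{m+1}=d_{m+r}\pi x_{m+1}=\eta\pi x_mp_{m+1};
\end{equation}
if $m=n$, the outer terms agree trivially. So (E), applied to $\pi x_m$ and $d_{m+r}x_m$, lifts $x_{m-1}$. Two lifts of $x$ eventually agree in $x_n$, and then in $x_{n-1},\dots,x_0$ by (U).
\end{proof}

\section{Local presentability of $s_T\ce$}\label{sec:ordinary}

We first describe how $\cs(p)$ is reflected in $s_T\ce$.

\begin{construction}\label{con:extend}
Let $G$ be an $n$-string. Appending $\xi=(A,a,t)\in\cs(p_1)$ below $G_0$, and renumbering, gives an $(n+1)$-string $G\xi$. Each $y\in[G,X]_1$ determines an object $\partial y=(X_0,d_0y_0,d_1y_0)$ of $\cs(p_1)$. An element of $[G\xi,X]_0$ is then an element $y\in[G,X]_1$ together with a morphism $\xi\to\partial y$. Write $y^\xi$ for the universal such $y$, in $X=|G\xi|$. By Proposition~\ref{prop:realization} we may identify $\partial y^\xi$ with $\xi$. The degreewise construction of $|G\xi|$ shows that the functor $\xi\mapsto|G\xi|$ has rank $\alpha$.
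\end{construction}

\begin{theorem}\label{thm:ordinary}
Let $T$ be any monad on a locally $\alpha$-presentable category $\ce$. Then $s_T\ce$ is locally $\alpha$-presentable if and only if $\cs(p)$ is $\alpha$-accessible for every $\alpha$-arity $p$ of $T$.
\end{theorem}

\begin{proof}
Suppose that these categories are $\alpha$-accessible. Up to isomorphism there is then only a set of generic strings, and their realizations are presentable. It remains to show that a morphism $f\colon X\to Y$ is invertible if $[G,f]_0$ is bijective for all generic $G$.

Assume inductively that $f_m$ is invertible for $m<n$, and let $y_n\colon G_n\to Y_n$ be given with $G_n$ presentable. We extend this to a generic string $G$ and an element $y\in[G,Y]_0$. Once $y_m$ is defined, $(Y_{m-1},\pi y_m,d_my_m)$ lies in $\cs(p_{m+1})$, as in \eqref{eq:next}. We take $y_{m-1}$ to be any morphism into it from a presentable object $(G_{m-1},p_m,g_m)$.

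Every $x_n\colon G_n\to X_n$ with $f_nx_n=y_n$ extends uniquely to an element of $[G,X]_0$ over $y$, by $x_m=f_m^{-1}y_m$ for $m<n$. Indeed the required equations have codomains $X_m$ or $TX_m$ with $m<n$, so they can be checked in $Y$. Hence there is exactly one such $x_n$, and $f_n$ is invertible.

Conversely, suppose that $s_T\ce$ is locally $\alpha$-presentable. Each arity is the $p_1$ of some generic string $G$. Let $\xi\in\cs(p_1)$, and write $|G\xi|$ as a directed colimit of presentable objects. By Proposition~\ref{prop:generic}, $y^\xi$ comes from some $y\in[G,P]_1$ with $P$ presentable. Define $\Theta\colon\cs(p_1)\to\Set$ by
\[
\Theta\zeta=\{\,f\colon P\to|G\zeta|\ :\ fy=y^\zeta\,\}.
\]
This is the equalizer of two natural maps $s_T\ce(P,|G\zeta|)\rightrightarrows[G,|G\zeta|]_1$, so it has rank $\alpha$. It is nonempty at $\xi$, and $f\mapsto f_0$ is a natural transformation $\Theta\to\cs(p_1)(\partial y,-)$. By Proposition~\ref{prop:coeq}, $\xi$ receives a morphism from a presentable object, which can be taken from a set depending only on $\partial y$. Up to isomorphism there is only a set of pairs $(P,y)$, so $\cs(p_1)$ is $\alpha$-accessible by Proposition~\ref{prop:weak}.
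\end{proof}

\section{Enriched local presentability}\label{sec:enriched}

By Proposition~\ref{prop:kelly}, passing to $\underline{s_T\ce}$ is a matter of deciding when the objects $\Delta[1]\cdot|G|$ are presentable.

\subsection{Homotopies}
For $k<m$, let $\theta_k\colon[m]\to[m+1]$ be the top-preserving map sending $0,\dots,k$ to $m$ and the other elements to $m+1$.

\begin{proposition}\label{prop:homotopy}
For an $n$-string $G$, a morphism $\Delta[1]\cdot|G|\to X$ consists of an element $v\in[G,X]_0$ and maps $h^k_m\colon G_m\to X_{m+1}$, $0\le k\le m\le n$, such that
\begin{itemize}
\item[(H1)] $h^k_{m-1}p_m=\theta_k^*h^m_m$ and $Th^k_{m-1}.g_m=d_{m+1}h^k_m$, for $k<m$;
\item[(H2)] $d_{k+1}h^k_m=d_{k+1}h^{k+1}_m$, for $k<m$;
\item[(H3)] $d_{m+1}h^m_m=\eta v_m$, for all $m$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v_m$ be the component at the simplex $(0,0)<\dots<(0,m)$ of $\Delta[1]\times\Delta[n]$, and $h^k_m$ the component at
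\[
(0,0)<\dots<(0,k)<(1,k)<\dots<(1,m).
\]
The prism is the colimit of its $n+1$ maximal simplices, the $k$th being glued to the next along the face $d_{k+1}$ \cite[II.5.5]{GZ}. By Proposition~\ref{prop:simplex}, a morphism out of $G\langle\Delta[1]\times\Delta[n]\rangle$ is therefore given by these components, subject to $d_mv_m=Tv_{m-1}.g_m$, the second part of (H1), (H2) and (H3). Every simplex of the prism is obtained from one of those listed by a top-preserving operator. So \eqref{eq:descend} becomes $v_{m-1}p_m=\pi v_m$ together with the first part of (H1).
\end{proof}

We call $(v,h)$ a \emph{homotopy}, and refer to $m$ as the \emph{level} of each of the equations.

\begin{proposition}\label{prop:cyl}
If $G$ is generic and $u(p_m)$ is presentable in $\cs(p_m)$ for $1\le m\le n+1$, then $\Delta[1]\cdot|G|$ is presentable.
\end{proposition}

\begin{proof}
Let $(v,h)$ be a homotopy in a directed colimit $X$. Two lifts of it eventually agree: in $v$ by Proposition~\ref{prop:generic}, in the $h^k_n$ since $G_n$ is presentable, and in the other $h^k_m$ by (H1) and (U). We now construct a lift.

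\emph{Step 1: everything except \textup{(H3)}.} Lift $v$, and lift the $h^k_n$ so that (H2) holds at level $n$. Let $m\ge1$. Suppose that the $h^k_l$ have been lifted for $l\ge m$, with (H1) holding at levels $>m$ and (H2) at levels $\ge m$. For $k<m<n$, (H1) at level $m+1$ gives
\[
d_{m+1}h^k_mp_{m+1}=d_{m+1}\theta_k^*h^{m+1}_{m+1}
=\eta\,\theta_k^*\theta_m^*h^{m+1}_{m+1}=\eta\,\theta_k^*h^m_mp_{m+1},
\]
because $\theta_k\delta_{m+1}$ and $\theta_m\theta_k$ are the same top-preserving map $[m]\to[m+2]$. For $m=n$ the outer terms agree trivially. So (E) provides lifts $h^k_{m-1}$ satisfying (H1) at level $m$.

Now let $k<m-1$, and compare $d_{k+1}h^k_{m-1}$ with $d_{k+1}h^{k+1}_{m-1}$. They agree on $p_m$, since $\theta_k\delta_{k+1}=\theta_{k+1}\delta_{k+1}$. For $i=k,k+1$ we have
\[
T(d_{k+1}h^i_{m-1}).g_m=Td_{k+1}.d_{m+1}h^i_m=d_md_{k+1}h^i_m,
\]
which is independent of $i$ by (H2) at level $m$. By (U), (H2) eventually holds at level $m-1$.

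\emph{Step 2: \textup{(H3)}.} Suppose that it holds at all levels $>m$. If $m<n$, then $\theta_m\delta_{m+1}$ is constant at $m+1$, and so
\[
d_{m+1}h^m_mp_{m+1}=d_{m+1}\theta_m^*h^{m+1}_{m+1}
=T\pi.d_{m+2}h^{m+1}_{m+1}=\eta\pi v_{m+1}=\eta v_mp_{m+1}.
\]
Thus the lifted pair $(v_m,d_{m+1}h^m_m)$ defines an object of $\cs(p_{m+1})$; this is trivially so for $m=n$. In the colimit, $v_m$ gives a morphism from $u(p_{m+1})$ to this object. Hence eventually there is a second lift $w$ of $v_m$ with
\[
\eta w=d_{m+1}h^m_m,\qquad wp_{m+1}=v_mp_{m+1}.
\]
It suffices to show that eventually $w=v_m$. For $m=n$ this holds because $G_n$ is presentable. For $m<n$ we use (H1), then (H2), then (H3), all at level $m+1$, together with the identity $\mu.Td_{m+1}.d_{m+2}=d_{m+1}d_{m+1}$:
\begin{align*}
Tw.g_{m+1}&=\mu.Td_{m+1}.Th^m_m.g_{m+1}=d_{m+1}d_{m+1}h^m_{m+1}
=d_{m+1}d_{m+1}h^{m+1}_{m+1}\\
&=\mu.Td_{m+1}.\eta v_{m+1}=d_{m+1}v_{m+1}=Tv_m.g_{m+1}.
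\end{align*}
Now (U) applies.
\end{proof}

\begin{proposition}\label{prop:cyl-converse}
If $\Delta[1]\cdot|G|$ is presentable for every generic string $G$, then $u(p)$ is presentable in $\cs(p)$ for every arity $p$.
\end{proposition}

\begin{proof}
Let $p=p_1$ for a generic $n$-string $G$. Given $y\in[G,X]_1$ and $w\colon u(p)\to\partial y$, define $c(y,w)=(v,h)$ by
\[
v_0=w,\qquad h^0_m=y_m,\qquad v_m=d_1y_m\ \ (m\ge1),\qquad h^k_m=s_kd_1y_m\ \ (1\le k\le m).
\]
This is a homotopy. The equations involving $w$ are $d_1y_0=\eta w$, which is given, and
\[
wp_1=d_0y_0p_1=\pi v_1,\qquad Tw.g_1=\mu.Td_1.Ty_0.g_1=d_1d_1y_1.
\]
In each remaining equation involving $p_m$, both sides are the totally degenerate simplex on the last vertex of $y_m$. Those involving $g_m$ follow from $Ty_{m-1}.g_m=d_{m+1}y_m$ by commuting the last face past $d_1$ and $s_k$. Both sides of (H2) are $d_1y_m$, and (H3) for $m\ge1$ is the identity $d_{m+1}s_m=\eta$.

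Let $\xi=\colim\xi_j$ in $\cs(p)$, so that $|G\xi|=\colim|G\xi_j|$. Write $y$ for $y^\xi$ and for its lifts $y^{\xi_j}$. If $w,w'\colon u(p)\to\xi_j$ agree in $\xi$, then $c(y,w)$ and $c(y,w')$ eventually agree, and hence so do $w$ and $w'$.

Next let $w\colon u(p)\to\xi$, and lift $c(y,w)$ to a homotopy $(v,h)$ in some $|G\xi_j|$. We show that $v_0$ is eventually a morphism $u(p)\to\xi_j$. If $n=0$, then eventually $h^0_0=y_0$, and (H3) is all that is needed.

Suppose that $n\ge1$, and let $G'$ be the generic string obtained by deleting $G_0$. The operator $d_0$ induces a morphism $|G'|\to|G|$. The restriction of a homotopy along it has components $d_0v_m$ and $d_0h^k_m$ for $1\le k\le m$. The restriction of $c(y,w)$ is the constant homotopy on $(d_0d_0y_m)_{m\ge1}$, which is already defined in $|G\xi_j|$. Since $\Delta[1]\cdot|G'|$ is presentable, eventually
\[
d_0v_m=d_0d_0y_m,\qquad d_0h^m_m=s_{m-1}d_0d_0y_m\qquad(m\ge1).
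\]
As $\theta_0$ factors through $\delta_0$, the second equation gives $\theta_0^*h^m_m=\pi y_m$. So (H1) reads
\[
h^0_{m-1}p_m=y_{m-1}p_m,\qquad Th^0_{m-1}.g_m=d_{m+1}h^0_m.
\]
Eventually $h^0_n=y_n$, and then by (U) and downward induction $h^0_m=y_m$ for all $m$. Therefore $\eta v_0=d_1y_0$ and $v_0p_1=d_0v_1=d_0d_0y_1=d_0y_0p_1$, as required.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:enriched}
Let $T$ be any monad on a locally $\alpha$-presentable category $\ce$. Then $\underline{s_T\ce}$ is locally $\alpha$-presentable as a simplicially enriched category if and only if, for every $\alpha$-arity $p$, the category $\cs(p)$ is $\alpha$-accessible and $u(p)$ is presentable in it.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:ordinary} with Propositions~\ref{prop:cyl}, \ref{prop:cyl-converse} and~\ref{prop:kelly}, using the generators $|G|$ found in the proof of that theorem.
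\end{proof}

Call $T$ \emph{familially representable} if each $\ce(H,T-)$ is a small coproduct of representable functors, as in \cite{CJ,Weber}.

\begin{corollary}\label{cor:familial}
If $T$ is familially representable, of any rank, then $s_T\ce$ is locally $\alpha$-presentable. If also $\eta$ is cartesian, then so is $\underline{s_T\ce}$.
\end{corollary}

\begin{proof}
Since $\ce$ is cocomplete, coproducts of representables are closed under small limits. So for every $p$ the functor \eqref{eq:Phi} is such a coproduct, and $\cs(p)$ is a small coproduct of coslices of $\ce$. It is thus $\alpha$-accessible.

Suppose that $\eta$ is cartesian. Each $\eta_A$ is then a pullback of $\eta_1$, and so is monic. If $(A,a,t)$ is in the connected component of $u(p)$, then $T!.t=\eta_1.!$, so that $t=\eta w$ for a unique $w$. From $\eta wp=\eta ap$ we get $wp=ap$. Hence $u(p)$ is initial in its component, and is therefore presentable.
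\end{proof}

\section{$T$-categories}\label{sec:cat}

When the nerve is required to have rank $\alpha$, the recursive conditions above collapse to a condition on the single functor $T'$.

\subsection{Monads almost of rank $\alpha$}

\begin{definition}
A diagram $(A_j)$ \emph{admits} $Q$ if there is a morphism from $Q$ to some $A_j$. The object $Q$ is \emph{almost presentable} if $\ce(Q,-)$ preserves the colimit of every diagram admitting $Q$.
\end{definition}

Directly from the definition, almost presentable objects include the presentable ones, and are closed under finite colimits, retracts and presentable extensions.

\begin{definition}\label{def:almost}
A morphism $g\colon H\to T'Q$ is \emph{tight} if, for every diagram $(A_j)$, a map $f\colon Q\to A$ lifts whenever $T'f.g$ lifts. The monad $T$ is \emph{almost of rank $\alpha$} (\emph{almost finitary} if $\alpha=\aleph_0$) when
\begin{itemize}
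\item[(R1)] for every diagram, $\colim T'A_j\to T'A$ is monic;
\item[(R2)] every $H\to T'X$ with $H$ presentable is of the form $T'f.g$, where $g\colon H\to T'Q$ is tight and $Q$ is almost presentable.
\end{itemize}
\end{definition}

This holds if $T'$ has rank $\alpha$, since $Q$ can then be taken presentable; in particular it holds if $T$ has rank $\alpha$. We note two things for later use. A tight morphism remains tight after a presentable extension of $Q$. And (R1) implies that two maps from an almost presentable object to $T'A_j$ which agree in $T'A$ eventually agree.

\begin{proposition}\label{prop:extension}
Up to isomorphism there is only a set of almost presentable objects. If $T$ is almost of rank $\alpha$, then \textup{(R2)} holds for all almost presentable $H$.
\end{proposition}

\begin{proof}
Let $H$ be almost presentable, and write it as a directed colimit of presentable objects $H_j$. The diagram $(H+H_j)$ admits $H$, so $\inj_2\colon H\to H+H$ lifts. Thus there are a presentable $H'$ and maps $e\colon H'\to H$ and $w\colon H\to H+H'$ with $(1+e)w=\inj_2$. If $fe=f'e$, then $f=[f,fe]w=[f,f'e]w=f'$. So $e$ is epic, and the first claim follows from co-wellpoweredness.

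Let $q=(q_0,q_1)\colon H\to T'X$, and factor $qe=T'f.g$ as in (R2), with $g\colon H'\to T'Q$. Write $\varepsilon=(1,\eta)\colon1\to T'$ and put
\[
q'=[\varepsilon.\inj_1,\ T'\inj_2.g]\,w\colon H\to T'(H+Q).
\]
Then $T'[q_0,f].q'=[\varepsilon q_0,q](1+e)w=q$. In particular $q'e$ and $T'\inj_2.g$ agree in $T'X$. Express $[q_0,f]$ as a directed colimit of presentable extensions $H+Q\to Q'$. By (R1), these two maps agree in some $T'Q'$.

The object $Q'$ is almost presentable, and we claim that the induced $g'\colon H\to T'Q'$ is tight. Let $f'\colon Q'\to A$ be such that $T'f'.g'$ lifts. Then the diagram admits $H$. Also $T'f'.g'e$ lifts, so the diagram admits $Q$ by tightness of $g$. Hence it admits $H+Q$. The restriction of $f'$ to $H+Q$ therefore lifts, and so does $f'$.
\end{proof}

\begin{proposition}\label{prop:almost-s}
If $T$ is almost of rank $\alpha$, then it satisfies the conditions of Theorem~\ref{thm:enriched}.
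\end{proposition}

\begin{proof}
Let $p\colon M\to H$ have almost presentable domain and codomain. Call $(Q,a,t)\in\cs(p)$ \emph{good} if $Q$ is almost presentable and $(a,t)$ is tight. Good objects are presentable. Indeed, given a morphism from one into a directed colimit, the underlying map lifts by tightness. The lift is eventually a morphism of $\cs(p)$ by (R1), and two lifts eventually agree because the diagram admits $Q$.

Every object of $\cs(p)$ receives a morphism from a good one. To see this, factor it by Proposition~\ref{prop:extension}, and then use (R1) to find a presentable extension of $Q$ in which $(a,t)p=\varepsilon ap$. So $\cs(p)$ is $\alpha$-accessible by Proposition~\ref{prop:weak}. The object $u(p)$ is good, since $H+_MH$ is almost presentable and maps to $H$.

Finally, each presentable object of $\cs(p)$ is a retract of a presentable extension of a good one, so its underlying object is almost presentable. By induction, all arities have almost presentable domain and codomain, and the above applies to them.
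\end{proof}

\begin{proposition}\label{prop:almost-nerve}
If $T$ is almost of rank $\alpha$, then $\Cat_T(\ce)$ is closed in $s_T\ce$ under directed colimits.
\end{proposition}

\begin{proof}
Let $X=\colim X^j$ with each $X^j$ a $T$-category. Let $H$ be presentable and let $(a,t)\colon H\to T'X_{n-1}$ satisfy $d_{n-1}a=Td_0.t$. Factor $(a,t)=T'f.g$ as in (R2). Since $a$ lifts, so does
\[
T'(d_0f).g=(d_0a,d_{n-1}a).
\]
By tightness $(X^j_{n-2})$ admits $Q$, and by means of a degeneracy so does $(X^j_{n-1})$. Hence $f$ lifts, and with it $(a,t)$. By (R1) the lift eventually satisfies $(d_0a,d_{n-1}a)=(d_0a,Td_0.t)$, and it then comes from a map $H\to X^j_n$.

If two maps $H\to X^j_n$ have the same image in $T'X_{n-1}$, then by (R1) they eventually have the same image in $T'X^j_{n-1}$, and so agree. Thus each $\ce(H,-)$ inverts \eqref{eq:segal}.
\end{proof}

\subsection{Necessity}
Call a diagram \emph{split} if it has a constant diagram as a retract.

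\begin{proposition}\label{prop:split}
Let $\ce$ be any locally small category with finite limits. Suppose that $\Cat_T(\ce)$ is locally $\alpha$-presentable and that its forgetful functor to $\Gph_T(\ce)$ has rank $\alpha$. Then $\ce$ is cocomplete, and its finite limits commute with directed colimits. The functors $C$ and $T'$ preserve colimits of split diagrams, and $P_0$ is almost presentable for every presentable $T$-category $P$.
\end{proposition}

\begin{proof}
The claims about $\ce$ hold because $\ob$ has a section and preserves limits and colimits.

Let $(X_j)$ be split by natural maps $e_j\colon E\to X_j$ and $r_j\colon X_j\to E$, with colimits $e$ and $r$. Put $Z=\colim CX_j$, so that $Z_0=X$ and $Z_1=\colim T'X_j$. We must invert $c=(d_0,d_1)\colon Z_1\to T'X$. The maps $1\times Te_j\colon X_j\times TE\to T'X_j$ and $(e_jr_j,\eta)\colon X_j\to T'X_j$ induce
\[
a\colon X\times TE\to Z_1,\qquad b\colon X\to Z_1.
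\]
Since $d_1a(1\times Tr)=T(er).\mathrm{pr}_2=Td_0.Tb.\mathrm{pr}_2$, the pair $(a(1\times Tr),Tb.\mathrm{pr}_2)$ is a map $T'X\to Z_2$. Composition in $Z$ turns it into $\sigma\colon T'X\to Z_1$, and
\[
c\sigma=(\mathrm{pr}_1,\mu.T\eta.\mathrm{pr}_2)=1.
\]
By the same calculation, the corresponding construction in $CX_j$ yields the identity of $T'X_j$. As $CX_j\to Z$ preserves composition, $\sigma c$ fixes each colimit injection $T'X_j\to Z_1$. So $\sigma c=1$.

Now let $P$ be presentable. Then $\ce(P_0,-)\cong\Cat_T(\ce)(P,C-)$ preserves colimits of split diagrams. If $(A_j)$ admits $P_0$, then a cofinal part of $(P_0\times A_j)$ is split. So $\colim\ce(P_0,A_j)\to\ce(P_0,A)$ becomes bijective on taking the product with the nonempty set $\ce(P_0,P_0)$, and is therefore bijective.
\end{proof}

\begin{theorem}\label{thm:main}
For any monad $T$ on a locally $\alpha$-presentable category $\ce$, the following are equivalent.
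\begin{enumerate}
\item $T$ is almost of rank $\alpha$.
\item $\underline{s_T\ce}$ is locally $\alpha$-presentable as a simplicially enriched category, $\underline{\Cat_T(\ce)}$ is locally $\alpha$-presentable as a $2$-category, and the nerve is a right adjoint of rank $\alpha$.
\item $\Cat_T(\ce)$ is locally $\alpha$-presentable, and its forgetful functor to $\Gph_T(\ce)$ is a right adjoint of rank $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Proposition~\ref{prop:almost-s} deals with $\underline{s_T\ce}$. By Propositions~\ref{prop:limits} and~\ref{prop:almost-nerve}, $\Cat_T(\ce)$ is reflective and locally $\alpha$-presentable, and the nerve has rank $\alpha$. Let $Y\to LY$ be a reflection and $X$ a $T$-category. The map $\underline{s_T\ce}(LY,X)\to\underline{s_T\ce}(Y,X)$ is bijective in degrees $0$ and $1$, because $X$ and $\Delta[1]\pitchfork X$ are $T$-categories. It is a map between nerves of categories, so it is invertible. The reflection is thus enriched, and $\underline{\Cat_T(\ce)}$ is cocomplete. Finally $\two\pitchfork-$ is a restriction of $\Delta[1]\pitchfork-$ and so has rank $\alpha$. Apply Proposition~\ref{prop:kelly}.

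(2)$\Rightarrow$(3). The functor $s_T\ce\to\Gph_T(\ce)$ preserves colimits and has a left adjoint.

(3)$\Rightarrow$(1). For (R1), put $Z=\colim CA_j$. If $P$ is presentable, then $P_0$ is almost presentable by Proposition~\ref{prop:split}, so $\colim\ce(P_0,A_j)\to\ce(P_0,A)$ is injective. Hence $Z\to CA$ is monic in $\Cat_T(\ce)$, and so in $\Gph_T(\ce)$. Two maps $H\to Z_1$ with the same composite $H\to T'A$ give two morphisms from that $T$-graph to $Z$ which agree in $CA$. They are therefore equal, which is (R1).

For (R2), let $F$ be the free $T$-category functor. It does not change the object of objects, since $\ob F$ and $\ob\colon\Gph_T(\ce)\to\ce$ have the same right adjoint. Regard $q\colon H\to T'X$, with $H$ presentable, as a $T$-graph $\Gamma$. Write $F\Gamma$ as a directed colimit of presentable $T$-categories. The unit $H\to(F\Gamma)_1$ factors through $P_1$ for one of these, so $q$ factors through $T'P_0$. Express $P_0\to X$ as a directed colimit of presentable extensions $P_0\to Q_k$. The resulting $T$-graphs $\Gamma_k=(H\to T'Q_k)$ have colimit $\Gamma$, so there is a morphism $P\to F\Gamma_k$ for some $k$.

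The object $Q_k$ is almost presentable, and we claim that $g\colon H\to T'Q_k$ is tight. Let $f\colon Q_k\to A$ be such that $T'f.g$ lifts to $T'A_j$. This gives $T$-graphs $\Gamma'_l=(H\to T'A_l)$ for $l\ge j$, and a morphism $\Gamma_k\to\colim\Gamma'_l$. The composite $P\to F\Gamma_k\to\colim F\Gamma'_l$ lifts, so $(A_l)$ admits $P_0$. Hence the restriction of $f$ to $P_0$ lifts, and so does $f$.
\end{proof}

The next result covers extensive categories and pointed categories. Here even the presentability of $\ce$ is forced.

\begin{corollary}\label{cor:extensive}
Let $\ce$ be a locally small category with finite limits and finite coproducts, in which each $A\to A+1$ is a regular monomorphism. Then condition \textup{(3)} of Theorem~\ref{thm:main} holds if and only if $\ce$ is locally $\alpha$-presentable and $T'$ has rank $\alpha$. If $\ce$ is pointed, $T'$ may be replaced by $T$.
\end{corollary}

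\begin{proof}
Sufficiency follows from the theorem. Assume (3), so that Proposition~\ref{prop:split} applies. Each $A$ is the equalizer of $A+1\rightrightarrows A+1+1$, and the diagrams $(A_j+1)$ and $(A_j+1+1)$ admit every object. So almost presentable objects are presentable, and $\ob$ preserves presentable objects. It follows that $C$, and hence $T'$, has rank $\alpha$. It also follows that each $A=\ob CA$ is a directed colimit of presentable objects $P_0$, drawn from a set. In the pointed case $T$ is a retract of $T'$.
\end{proof}

\subsection{Examples}
In these examples $\alpha=\aleph_0$.

\begin{example}
On $\Set^\bbn\times\Set$, let $T(A,B)=(A,1)$ if $B$ is nonempty or all the $A_n$ are nonempty, and $T(A,B)=(A,\emptyset)$ otherwise. This idempotent monad is not finitary, but $T'(A,B)=(A\times A,B)$ is.
\end{example}

\begin{example}
Let $\ce=\mathcal P\bbn\times\Set$, where $\mathcal P\bbn$ is ordered by inclusion. Let $Ja=1$ if $a=\bbn$ and $Ja=\emptyset$ otherwise, and put $T(a,B)=(a,B+Ja)$. Then $T'(a,B)=(a,B\times(B+Ja))$ is not finitary, but it satisfies (R1). Consider a map from a finitely presentable object to $T'(a,B)$. If it misses $B\times Ja$, it factors through $T'Q$ with $Q$ finitely presentable. Otherwise it factors through $T'(\bbn,B')$ with $B'$ finite, and $(\bbn,B')$ is almost presentable. This factor is tight, because a lift to $T'(a_j,B_j)$ forces $a_j=\bbn$. So $T$ is almost finitary.
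\end{example}

\begin{example}\label{ex:variety}
We give a cartesian monad on a finitary variety which is not almost finitary, although $\underline{s_T\ce}$ and $\underline{\Cat_T(\ce)}$ are both lfp.

An object of $\ce$ consists of sets $A,B$, a map $\ell\colon B\to A^\bbn$ (that is, countably many unary operations), and a binary operation $*$ on $B$, with $y*y=y$ and $\ell(y*z)=\ell y$. Put
\[
T(A,B)=(A,B+A^\bbn).
\]
Here $\ell$ is the identity on the new summand, and $y*z$ is the element $\ell y$ of the new summand unless both $y$ and $z$ lie in $B$. With the inclusion as unit and the codiagonal as multiplication, this is a cartesian monad. The functors $A$ and $B+A^\bbn$ are coproducts of representables, and each $\ce(H,T-)$ is obtained from them by limits. So $\underline{s_T\ce}$ is lfp by Corollary~\ref{cor:familial}.

Consider the split diagram $(A_j,1)$, where $A_j$ runs over the finite subsets of $\bbn$ containing $0$, and $\ell=0$. Its colimit is not preserved by $T'$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:split}, $T$ is not almost finitary.

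Now let $X$ be a $T$-category. Its first sort is an ordinary category $\mathcal A$. Call an arrow of the second sort \emph{infinitary} if its source lies in the new summand. Discarding the infinitary arrows leaves an internal category $X^u$ in $\ce$. For an infinitary $m$ with target $y$, the arrow $\ell m$ of $\mathcal A^\bbn$ has target $\ell y$, and $\ell(m\circ c)=\ell m\circ c$ for each composable $c$ in $\mathcal A^\bbn$. Since composition preserves $*$, two infinitary arrows $m,m'$ with target $y$ satisfy
\begin{align*}
m*m'&=(m\circ1)*(1_y\circ m')=m*1_y,\\
m*m'&=(1_y\circ m)*(m'\circ1)=(1_y*m')\circ\ell m.
\end{align*}
The first line shows that $m*m'=m*m=m$. If $\ell m=\ell m'$, the second then gives $m=m'*m'=m'$. Moreover $\ell(1_y*m)$ is an identity. So if there is any infinitary arrow into $y$, then $\ell$ is a bijection from these arrows to the arrows of $\mathcal A^\bbn$ into $\ell y$.

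Thus $X$ is determined by $X^u$ and the set $N$ of targets of infinitary arrows. This set contains $y*z$ if it contains $y$ or $z$, and contains the target of an arrow of $X^u$ if it contains its source. Conversely, any such pair $(X^u,N)$ gives a $T$-category: adjoin one infinitary arrow for each $y\in N$ and each arrow into $\ell y$. A product or composite involving a new arrow is defined to be the unique new arrow with the required target and value of $\ell$, and the axioms hold by this uniqueness.

For the same reason, $T$-functors are the internal functors preserving $N$. The $2$-cells, which are the $T$-natural transformations of \cite[Section~6]{FL}, are the internal natural transformations. So $\Cat_T(\ce)$ is the category of models of a finite limit theory, and is lfp. The power of $(X^u,N)$ by $\two$ is $(X^u)^\two$ with the set of arrows whose source is in $N$. This functor preserves limits and directed colimits, so it has a left adjoint. In the presence of powers by $\two$, that adjoint gives copowers by $\two$ and ordinary colimits are $2$-colimits. Hence $\underline{\Cat_T(\ce)}$ is cocomplete, and is lfp by Proposition~\ref{prop:kelly}.
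\end{example}

\section{Monads on $\Set$}\label{sec:set}

In this section $T$ is a monad on $\Set$. Call $t\in TX$ \emph{large} if it is not in the image of $Tf$ for any $f\colon Y\to X$ with $|Y|<\alpha$.

We use the standard fact that $T$ has rank $\alpha$ if it has no large elements. Indeed, $\colim TA_j\to TA$ is then surjective. For injectivity we may assume $A_j\ne\emptyset$. Two elements of $TA_j$ come from a nonempty subset of size $<\alpha$, whose image eventually maps injectively to $A$, and $T$ preserves this split monomorphism.

\subsection{A dichotomy}
Say that $T$ is \emph{polynomial on nonempty sets} if there are sets $E_b$ and bijections
\[
TV\cong\sum_{b\in T1}V^{E_b}
\]
natural in nonempty $V$. By naturality the unit is then the diagonal into the summand indexed by the element $b_0$ picked out by $\eta_1$.

\begin{theorem}\label{thm:dichotomy}
Let $T$ be a monad on $\Set$.
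\begin{enumerate}
\item $s_T\Set$ is locally $\alpha$-presentable if and only if $T$ has rank $\alpha$ or is polynomial on nonempty sets.
\item $\underline{s_T\Set}$ is locally $\alpha$-presentable as a simplicially enriched category if and only if $T$ has rank $\alpha$, or is polynomial on nonempty sets with $|E_{b_0}|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rank $\alpha$ suffices by Theorem~\ref{thm:main}. Suppose that $T$ is polynomial on nonempty sets. If $p$ has empty codomain, then $\cs(p)=\Set$ and $u(p)=\emptyset$. Otherwise $\cs(p)$ involves only nonempty sets, so we may replace $T$ by the polynomial functor and $\eta$ by the diagonal. The diagonal is cartesian if $|E_{b_0}|=1$. The proof of Corollary~\ref{cor:familial}, which makes no use of $\mu$, now applies.

For necessity, suppose that $s_T\Set$ is locally $\alpha$-presentable and that $t\in TX$ is large. Choose $x\in X$. The object $(X,x,t)$ of $\cs(\emptyset\to1)$ receives a morphism from a presentable one, whose underlying set must have size at least $\alpha$. So there is an arity $p\colon1\to1+I$ with $|I|\ge\alpha$. An object of $\cs(p)$ is a set $A$ with a map $1+I\to A$ and a family $(t_i)_{i\in I}$ in $TA$.

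Fix $b\in T1$, and let $T_bV\subseteq TV$ be the fibre over $b$. Let $\mathcal C$ be the category of pairs $(W,w)$ with $W$ nonempty and $w\in T_bW$; its terminal object is $(1,b)$. A family $\mathbf W=(W_i,w_i)_{i\in I}$ in $\mathcal C$ determines, functorially, an object $\xi(\mathbf W)$ of $\cs(p)$, with
\[
A=1+I+\sum_{i\in I}W_i,\qquad t_i=T\inj_i(w_i).
\]
For $J\subseteq I$ with $|J|<\alpha$, let $\mathbf W^J$ be obtained by replacing the members indexed by $J$ with $(1,b)$. Writing $\mathbf 1$ for the terminal family, we have for every $\mathbf W$ a directed colimit
\begin{equation}\label{eq:collapse}
\xi(\mathbf 1)=\colim_J\xi(\mathbf W^J).
\end{equation}
Fix a morphism $\gamma\to\xi(\mathbf1)$ with $\gamma$ presentable. Let $Q$ be the underlying set of $\gamma$ and $(q_i)$ its family in $TQ$.

\emph{Step 1: some $(Q,q_i)$ is weakly initial in $\mathcal C$.} If not, choose for each $i$ an object $(W_i,w_i)$ receiving no morphism from $(Q,q_i)$. By \eqref{eq:collapse} there is a morphism $\gamma\to\xi(\mathbf W^J)$ for some $J$. Take $i\notin J$ and compose with a retraction onto $W_i$. This gives a morphism $(Q,q_i)\to(W_i,w_i)$, a contradiction.

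\emph{Step 2: $T_b$ is a power on nonempty sets.} Let $(W,w)$ be weakly initial, let $\mathbf W$ be the constant family, and lift $\gamma\to\xi(\mathbf1)$ to $l\colon\gamma\to\xi(\mathbf W^J)$. For $i\notin J$, let $E_i\subseteq W$ be the part of the $i$th copy of $W$ lying in the image of $l$. If $f,f'\colon W\to V$ agree on $E_i$, then $Tf(w)=Tf'(w)$. To see this, extend both from the $i$th copy by the same constant; the extensions have the same composite with $l$, and we evaluate at $q_i$.

We claim that for some $i\notin J$ the converse holds, for all $V,f,f'$. Otherwise there are, for each $i\notin J$, two morphisms $(W,w)\rightrightarrows(V_i,v_i)$ in $\mathcal C$ which differ on $E_i$. They induce $\xi(\mathbf W^J)\rightrightarrows\xi(\mathbf V^J)$ over $\xi(\mathbf1)$. Since $\gamma$ is presentable, the two composites with $l$ agree in $\xi(\mathbf V^{J'})$ for some $J'\supseteq J$ with $|J'|<\alpha$. This is a contradiction at any $i\notin J'$.

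For $i$ as in the claim and $V$ nonempty, the surjections $V^W\to T_bV$ and $V^W\to V^{E_i}$ have the same kernel. So $T_bV\cong V^{E_i}$ naturally, which proves (1).

\emph{Step 3: the unit.} Suppose that $\underline{s_T\Set}$ is locally $\alpha$-presentable, and take $b=b_0$. Then $\xi(\mathbf1)=u(p)$ is presentable by Theorem~\ref{thm:enriched}. Given any $(W,w)\in\mathcal C$, with constant family $\mathbf W$, there is thus a morphism $\xi(\mathbf1)\to\xi(\mathbf W^J)$. Retracting onto a copy of $W$ shows that $w$ is in the image of $\eta$. So the diagonals $W\to W^{E_{b_0}}$ are surjective, and $|E_{b_0}|\le1$. If $E_{b_0}$ were empty, each $\eta_V$ would be constant. As $\eta_{TV}$ is split monic, each $TV$ would then have at most one element, and there would be no large elements.
\end{proof}

\subsection{$T$-categories over sets}

\begin{proposition}\label{prop:few}
If $\Cat_T(\Set)$ has directed colimits, then each of its presentable objects has fewer than $\alpha$ objects.
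\end{proposition}

\begin{proof}
In a $T$-category $Z$, write $a\circ w$ for the composite of $a\in Z_1$ and $w\in TZ_1$, and abbreviate $a\circ\eta(a')$ to $a\circ a'$. Let $w\in TB$, $\phi\colon B\to Z_1$ and $\psi\colon B\to TZ_1$. Whenever $a\circ T\phi(w)$ and the pointwise composite $\phi\circ\psi$ are defined, associativity gives
\begin{equation}\label{eq:assoc}
(a\circ T\phi(w))\circ\mu T\psi(w)=a\circ T(\phi\circ\psi)(w).
\end{equation}

Let $P$ be presentable; we may assume that it has an object $o$. Put $Z=\colim CY$, where $Y$ runs over the subsets of $P_0$ of size $<\alpha$ containing $o$. Then $Z_0=P_0$. It suffices to find a $T$-functor $P\to Z$ which is the identity on objects, since it will factor through some $CY$.

Let $f$ be the composite $P\to C\{o\}\to Z$. For each $x\in P_0$, the $T$-category $C\{o,x\}$ provides mutually inverse arrows $\tau_x\colon\eta(x)\to o$ and $\tau_x^{-1}\colon\eta(o)\to x$ in $Z$. For $a\in P_1$ put
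\[
r(a)=f(a)\circ T\tau(d_1a),\qquad f'(a)=\tau^{-1}_{d_0a}\circ r(a).
\]
Then $f'$ preserves sources, targets and identities, and $\tau_{d_0a}\circ f'(a)=r(a)$. For a composable pair $(a,w)$ we have $d_1a=Td_0(w)$, and two uses of \eqref{eq:assoc} give
\[
r(a)\circ Tf'(w)=f(a)\circ Tr(w)=(f(a)\circ Tf(w))\circ T\tau(\mu Td_1(w))=r(a\circ w).
\]
Composing with $\tau^{-1}_{d_0a}$ shows that $f'$ preserves composition.
\end{proof}

\begin{theorem}\label{thm:cartesian}
Suppose that $T$ preserves pullback squares of nonempty sets, and that $\eta$ is cartesian on nonempty sets; for instance, let $T$ be cartesian. Then $\Cat_T(\Set)$ is locally $\alpha$-presentable if and only if $T$ has rank $\alpha$.
\end{theorem}

\begin{proof}
Sufficiency is part of Theorem~\ref{thm:main}. Suppose that $t\in TX$ is large. Form the $T$-graph $A$ with $A_0=X+\{y\}$, whose arrows are the identities and one arrow $a$ with source $t$ and target $y$. Its arrows are determined by their sources and targets. Since $\eta$ is cartesian, the composable pairs $(1_z,w)$ are those with $w=\eta(a')$ and $d_0a'=z$. Since $T$ preserves the pullback of $d_0$ along $X\to A_0$, the only composable pair $(a,w)$ has $w=Ts_0(t)$. So all composites exist, and $A$ is a $T$-category.

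The discrete $DA_0$ is a proper subobject of $A$. If $\Cat_T(\Set)$ were locally $\alpha$-presentable, some $P\to A$ with $P$ presentable would fail to factor through it, and so would have $a$ in its image. Retracting $A_0$ onto $X$, we would get a map $P_0\to X$ with $t$ in the image of $TP_0$. This contradicts Proposition~\ref{prop:few}.
\end{proof}

\begin{theorem}\label{thm:set}
For a monad $T$ on $\Set$, the enriched categories $\underline{s_T\Set}$ and $\underline{\Cat_T(\Set)}$ are both locally $\alpha$-presentable if and only if $T$ has rank $\alpha$.
\end{theorem}

\begin{proof}
Sufficiency is again part of Theorem~\ref{thm:main}. Conversely, by Theorem~\ref{thm:dichotomy}(2), either $T$ has rank $\alpha$ or Theorem~\ref{thm:cartesian} applies to it.
\end{proof}

\begin{example}
The free monad on $V\mapsto V^\bbn$ is polynomial and cartesian but not finitary. For it, $\underline{s_T\Set}$ is lfp and $\Cat_T(\Set)$ is not. For the monad $TV=V^\bbn$, the category $s_T\Set$ is lfp in the ordinary sense but not in the enriched one. For the monad of countable subsets, $s_T\Set$ is not lfp: a two-element set has three nonempty subsets, so this monad is not polynomial.
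\end{example}

\section{Varying the cardinal}\label{sec:vopenka}

In this last section $\ce$ is locally presentable, and no cardinal is fixed.

\begin{theorem}\label{thm:lp}
The category $s_T\ce$ is locally presentable if and only if $T'$ is accessible. In that case $\underline{s_T\ce}$ and $\underline{\Cat_T(\ce)}$ are locally presentable in the enriched sense.
\end{theorem}

\begin{proof}
If $T'$ is accessible, apply Theorem~\ref{thm:main} with $\alpha$ large enough. For the converse, note that $[0]$ is initial in $\Dtop$, so evaluation at $[0]$ on $[\Dtop^{\mathrm{op}},\ce]$ is left adjoint to the constant diagram functor. By \cite[Theorem~4.3]{FL}, the forgetful functor $s_T\ce\to[\Dtop^{\mathrm{op}},\ce]$ has a right adjoint, given in degree $1$ by $Y\mapsto Y_1\times TY_0$. So $X\mapsto X_0$ has a right adjoint $\ce\to s_T\ce$ which is $T'$ in degree $1$. If $s_T\ce$ is locally presentable, this right adjoint is accessible, and hence so is $T'$.
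\end{proof}

Vop\v enka's principle says that there is no proper class of graphs (sets with a binary relation) between which the only morphisms are identities. It implies that a full subcategory of a locally presentable category which is closed under limits is locally presentable \cite[Chapter~6]{AR}.

\begin{theorem}
The following are equivalent, where $T$ ranges over monads on locally presentable categories.
\begin{enumerate}
\item Vop\v enka's principle.
\item $T$ is accessible whenever $\Cat_T(\ce)$ is locally presentable.
\item $T$ is accessible whenever $s_T\ce$ is locally presentable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The category $\ce^T$ of algebras embeds fully in $\Cat_T(\ce)$, with $(A,a)$ sent to the $T$-graph $(a,1)\colon TA\to T'A$ \cite[Example~2.6]{FL}. A $T$-functor from $Y$ to this $T$-category is a map $f\colon Y_0\to A$ with $a.Tf.d_1=fd_0$, so the embedding preserves limits. Hence $\ce^T$ is locally presentable. Its forgetful functor, being a right adjoint, is accessible, and therefore so is $T$.

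(2)$\Rightarrow$(3) follows from Theorem~\ref{thm:lp}.

(3)$\Rightarrow$(1). Suppose that $\mathcal R$ is a proper class of graphs with only identity morphisms. Let $\ce$ be the product of the category of graphs with the poset $\{0<1\}$. Put $\chi A=1$ if $A$ receives a morphism from a member of $\mathcal R$, and $\chi A=0$ otherwise. Then $T(A,b)=(A,b\vee\chi A)$ is a monad. Since $T'(A,b)=(A\times A,b)$ is finitary, $s_T\ce$ is lfp. Given a regular $\lambda$, choose $R\in\mathcal R$ with at least $\lambda$ vertices. It is the $\lambda$-directed union of its subgraphs with fewer than $\lambda$ vertices, and $\chi$ vanishes on all of these, while $\chi R=1$. So $T$ is not accessible.
\end{proof}

\appendix

\section{Some results on presentability}\label{app}

In the first two propositions, $\ce$ is locally $\alpha$-presentable and $\cs$ is the category of elements of an arbitrary functor $\ce\to\Set$. The projection $\cs\to\ce$ creates connected colimits and induces isomorphisms on coslices. So every morphism of $\cs$ is a directed colimit of presentable extensions of its domain.

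\begin{proposition}\label{prop:weak}
If $\cs$ has a weakly initial set of presentable objects, then it is $\alpha$-accessible.
\end{proposition}

\begin{proof}
Every object is a directed colimit of presentable extensions of a member of the set. A presentable extension $\beta\to\gamma$ of a presentable object is presentable: one lifts, or compares lifts, first on $\beta$ and then on $\gamma$.
\end{proof}

\begin{proposition}\label{prop:coeq}
Let $\Theta\colon\cs\to\Set$ have rank $\alpha$, and let $\rho\colon\Theta\to\cs(\beta,-)$ be natural. Then each $\xi$ with $\Theta\xi\ne\emptyset$ receives a morphism from a presentable object, which can be taken from a set depending only on $\beta$.
\end{proposition}

\begin{proof}
Let $x\in\Theta\xi$, and write $\rho x\colon\beta\to\xi$ as a directed colimit of presentable extensions. For one of them, say $e\colon\beta\to\gamma$, the element $x$ comes from some $x'\in\Theta\gamma$. Put $e'=\rho x'$. The map $\gamma\to\xi$ has the same composite $\rho x$ with $e$ and with $e'$, so it factors through their coequalizer $\delta$. Up to isomorphism there is only a set of such coequalizers. We show that $\delta$ is presentable.

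Let $f\colon\gamma\to\colim\zeta_j$ satisfy $fe=fe'$. Lift $\Theta f(x')$ to $z\in\Theta\zeta_j$. Then $\rho z$ lifts $fe'=fe$, so eventually $f$ has a lift $f'$ with $f'e=\rho z$. Eventually $\Theta f'(x')=z$, and applying $\rho$ gives $f'e'=f'e$. So $f'$ factors through $\delta$.

If $f'$ and $f''$ are two lifts factoring through $\delta$, then eventually $\Theta f'(x')=\Theta f''(x')$. Hence $f'e=f'e'=f''e'=f''e$, and eventually $f'=f''$ because $e$ is a presentable extension.
\end{proof}

The last proposition is a standard consequence of Kelly's criterion \cite[Section~7]{Kelly}; see also \cite[Proposition~2.4]{BL}. For $\cv=s\Set$ or $\Cat$, this says that a cocomplete $\cv$-category is locally $\alpha$-presentable if and only if its underlying category is so and the presentable objects of the latter are closed under copowers by presentable objects of $\cv$.

\begin{proposition}\label{prop:kelly}
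Let $(\cv,I)$ be $(s\Set,\Delta[1])$ or $(\Cat,\two)$, and let $\underline\ck$ be a cocomplete $\cv$-category with powers by $I$. Then $\underline\ck$ is locally $\alpha$-presentable if and only if $\ck$ is so and the following equivalent conditions hold:
\begin{enumerate}
\item $I\cdot-$ preserves presentable objects;
\item $I\cdot P$ is presentable for all $P$ in some set of presentable objects whose hom-functors jointly reflect isomorphisms;
\item $I\pitchfork-$ has rank $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are equivalent by the adjunction between $I\cdot-$ and $I\pitchfork-$. The objects $K\in\cv$ for which $K\cdot-$ preserves presentable objects are closed under finite products, retracts and $\alpha$-small colimits. These operations generate all presentable objects of $\cv$ from $I$, since the ordinal $[n]$ is a retract of $[1]^n$. Now apply Kelly's criterion.
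\end{proof}

\end{document}
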